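\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\renewcommand{\labelenumi}{\normalfont(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
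\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Closed transitive Lie algebras of analytic vector fields on compact manifolds integrate analytically only in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact connected real analytic manifold. We prove that a closed Lie algebra of real analytic vector fields on $M$ with an open orbit belongs to a real analytic Lie group, in the sense of Milnor, if and only if it is finite dimensional. The same holds for local groups, and no exponential function is assumed.

Without closedness or compactness, we show that a real analytic Lie group with an exponential function induces a finite dimensional Lie algebra of vector fields in every primitive action. An example on the torus shows that the exponential function cannot be dispensed with here. Moreover, the group of real analytic diffeomorphisms and its classical subgroups have no non-discrete real analytic Lie group structure, on any model space, for which they act smoothly.
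\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}

The real analytic diffeomorphisms of a compact real analytic manifold $M$ form a smooth Lie group $\Diff^\omega(M)$, modelled on the Silva space $\X^\omega(M)$ of real analytic vector fields \cite{KM}. This group is regular \cite{DS}, and even $L^1$-regular \cite{Gl20}. Following Milnor, call a map between open subsets of real locally convex spaces \emph{real analytic} if it has a holomorphic extension to an open subset of the complexification. Dahmen and Schmeding \cite[Theorem C]{DS} proved that the multiplication of $\Diff^\omega(\mathbb S^1)$ is not real analytic in the canonical charts. They expected the same for all $M$ of positive dimension.

Several related results are known. Milnor \cite[\S 9]{Mi} showed that the Lie group of smooth diffeomorphisms has no analytic Lie group structure. The corresponding statement for $\Diff^\omega(M)$ is attributed to Tognoli in \cite[Section VI.2]{Ne} and \cite[Section 15.6]{GN}; we know his work only through these accounts. Lempert \cite{Le} proved that the complexified Lie algebras of all, or of all symplectic, smooth or analytic vector fields do not belong to Lie groups with an exponential function. Hiltunen \cite{Hi} studied the failure of analyticity for composition operators.

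These results concern particular groups. We determine all closed subalgebras of $\X^\omega(M)$ with an open orbit which belong to real analytic Lie groups.

An \emph{action} of a locally convex Lie algebra $\g$ on a manifold $M$ is a linear map $\alpha\colon\g\to\X(M)$ into the smooth vector fields which is continuous for the compact open $C^\infty$-topology and satisfies $\alpha([x,y])=-[\alpha(x),\alpha(y)]$. Every smooth action of a Lie group has such a derived action. A space $\h$ of vector fields is \emph{transitive at $p$} if $\h(p):=\{Y(p)\mid Y\in\h\}$ equals $T_pM$, and \emph{transitive} if this holds for all $p$.\bigskip

\textbf{Theorem A} \emph{Let $M$ be a compact connected real analytic manifold and let $\h\subseteq\X^\omega(M)$ be a Lie subalgebra which is transitive at some point.}
\begin{enumerate}
\item \emph{If $\h$ is the image of an action of the Lie algebra of a real analytic local Lie group, then all elements of $\h$ extend holomorphically to a single neighbourhood of $M$ in its complexification. If moreover $\h$ is closed in $\X^\omega(M)$, then $\dim\h<\infty$.}
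\item \emph{If $\h$ is closed, then it is the Lie algebra of a real analytic Lie group, or of a real analytic local Lie group, if and only if $\dim\h<\infty$.}
\end{enumerate}
\medskip

For $\h=\X^\omega(M)$ this says that no chart at all makes $\Diff^\omega(M)$ a real analytic local group. The theorem applies equally to imprimitive algebras, and to algebras with singular orbits, such as the fields vanishing to a given order on a finite set. Closedness, compactness and the open orbit are all necessary (see \ref{examples}).

If we give up closedness, the natural question is which real analytic Lie groups can act on a manifold at all. Call an action \emph{primitive} if it is transitive and leaves no foliation of dimension strictly between $0$ and $\dim M$ invariant. Omori and de la Harpe \cite{OH} proved that Banach--Lie groups acting effectively and primitively are finite dimensional (see also \cite{Om}). We extend this to arbitrary model spaces. We say that a Lie group \emph{has an exponential function} if each element of its Lie algebra is tangent to a smooth one-parameter group. These one-parameter groups are not required to be analytic.\bigskip

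\textbf{Theorem B} \emph{Let $G$ be a real analytic Lie group with an exponential function, acting smoothly and primitively on a connected finite dimensional manifold. Then the derived action has finite dimensional image. If $G$ acts effectively, then $G$ is finite dimensional.}\bigskip

The same method rules out analytic structures with unusual topologies. A transitive Lie algebra of complete vector fields is called \emph{primitive} if the group generated by its flows acts primitively.\bigskip

\textbf{Theorem C} \emph{Let $\Gamma$ be a group of diffeomorphisms of a connected manifold $M$ which contains the flows of an infinite dimensional primitive Lie algebra of complete vector fields. Then every real analytic Lie group structure on the abstract group $\Gamma$ for which the action on $M$ is smooth is discrete.}\bigskip

Here neither the model space nor the Lie algebra is prescribed, and no exponential function is assumed. Theorem C covers $\Diff^\omega(M)$ and its symplectic, volume preserving and contact subgroups (Remark \ref{classical}).

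In view of Theorems A and C, one would like to remove the exponential function from Theorem B. Its first assertion then becomes false.\bigskip

\textbf{Theorem D} \emph{There is a real analytic Lie group, modelled on a Silva space, with a primitive real analytic action on the torus $\TT^2$ whose derived action has infinite dimensional image.}\bigskip

By Theorem B this group has no exponential function. That this can happen for complete model spaces was shown by Han and Saluta \cite{HS}. Two questions remain open here. The action we construct is not effective, and we do not know whether an effective one exists. For closed subalgebras without an open orbit we obtain only a necessary condition (Corollary \ref{orbits}).

Theorems A--C start from one observation: the domain to which $t\mapsto\Ad(c(t))y$ extends holomorphically, for an analytic curve $c$, does not depend on $y$. Hence the vector fields of an action have a common radius of convergence at each point of an open orbit. For Theorem A we carry this bound across the singular orbits. For Theorems B and C we show that it restricts the cubic terms of the vector fields, and that this restriction produces an invariant foliation.

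\section{A common radius of convergence on open orbits}\label{sec:local}

Throughout, $M$ is a connected second countable manifold without boundary, of finite dimension $n\geq1$. We write $\Delta_r=\{t\in\C\mid |t|<r\}$, denote the flow of a vector field $X$ by $\Fl^X_t$, and put $\phi^*Y=(T\phi)^{-1}\circ Y\circ\phi$.

In Sections \ref{sec:local}--\ref{sec:prim}, $\g$ is the Lie algebra of a real analytic local Lie group and $\alpha$ is an action of $\g$ on $M$. Thus $\g$ is a Hausdorff locally convex space, not necessarily complete, and some $0$-neighbourhood in $\g$ is a local group with identity $0$ and real analytic operations.

\begin{defn}
A \emph{transport} consists of holomorphic maps $u\colon\Delta_r\to\g_\C$ and $A,B\colon\Delta_r\times\g_\C\to\g_\C$, real on real arguments, such that $A(t)$ and $B(t)$ are mutually inverse linear maps and
\[
A(0)=\id,\qquad \partial_tA(t)y=[u(t),A(t)y]\quad(y\in\g_\C).
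\]
\end{defn}

\begin{lem}\label{transport}
For each $x\in\g$ there is a transport with $u(0)=x$.
\end{lem}
\begin{proof}
For small real $t$ put $c(t)=tx$, let $u(t)=c'(t)c(t)^{-1}$ be the right logarithmic derivative, and let $A(t)=\Ad(c(t))$ and $B(t)=\Ad(c(t)^{-1})$. The required identities hold for real $t$. Multiplication, inversion and the conjugation $k(g,h)=ghg^{-1}$ extend holomorphically to arguments in a $0$-neighbourhood $W\subseteq\g_\C$. Hence $u$ extends to a disc, and $\Ad(g)y=d_2k(g,0;y)$ extends holomorphically to $W\times\g_\C$. This extends $A$ and $B$. The identities persist by the identity theorem.
\end{proof}

\begin{setup}\label{formula}
Given a transport, let $\phi_t$ be the local flow of the time dependent field $\alpha(u(t))$, with $\phi_0=\id$. Then
\[
\partial_t\big(\phi_t^*\alpha(A(t)y)\big)=\phi_t^*\big([\alpha(u(t)),\alpha(A(t)y)]+\alpha([u(t),A(t)y])\big)=0,
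\]
whence $\phi_t^*\alpha(y)=\alpha(B(t)y)$. For $n$ transports $(u_j,A_j,B_j)$ with flows $\phi^j$ and $t=(t_1,\dots,t_n)$ we put
\[
a_t=\phi^1_{t_1}\circ\dots\circ\phi^n_{t_n},\qquad \mathbf B(t)=B_n(t_n)\cdots B_1(t_1).
\]
For $p\in M$ and $t$ in a $0$-neighbourhood independent of $y$ we obtain
\begin{equation}\label{eq:move}
\alpha(y)(a_t(p))=T_pa_t\big(\alpha(\mathbf B(t)y)(p)\big).
\end{equation}
\end{setup}

\begin{prop}\label{uniform}
Suppose that $\alpha(\g)$ is transitive at $p$. Then there are a smooth chart centred at $p$, a polydisc $D\subseteq\C^n$ centred at $0$ and a continuous linear map $\beta\colon\g_\C\to\Hol(D,\C^n)$ such that, in this chart, $\beta(y)=\alpha(y)$ on $D\cap\R^n$ for all $y\in\g$.
\end{prop}
\begin{proof}
Let $\ev\colon\g_\C\to(T_pM)_\C$ be the complexification of $y\mapsto\alpha(y)(p)$. Choose transports for which the $\ev(u_j(0))$ form a basis, and put $\psi(t)=a_t(p)$. By \ref{formula},
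\[
\partial_{t_j}\psi(t)=T_pa_t(Q_j(t)),\qquad Q_j(t):=\ev\big(B_n(t_n)\cdots B_j(t_j)u_j(t_j)\big).
\]
The matrix $Q=(Q_1,\dots,Q_n)$ is holomorphic and invertible on a small polydisc $D$, so $\psi^{-1}$ is a chart near $p$. By \eqref{eq:move}, $\psi^*\alpha(y)$ is the restriction of $\beta(y)(t):=Q(t)^{-1}\ev(\mathbf B(t)y)$. This expression is holomorphic in $(t,y)\in D\times\g_\C$.
\end{proof}

\begin{setup}\label{atlas}
Suppose that $Y_1,\dots,Y_n$ form a frame at $p$ and are analytic in each of two smooth charts. Then $t\mapsto\Fl^{Y_1}_{t_1}\cdots\Fl^{Y_n}_{t_n}(p)$ is an analytic local diffeomorphism in both charts, so the change of charts is analytic near $p$. This has two consequences.
\begin{enumerate}
\item If $M$ and all $\alpha(y)$ are analytic, Proposition \ref{uniform} holds in every analytic chart centred at $p$.
\item If $\alpha(\g)$ is transitive, the charts of Proposition \ref{uniform} form an analytic atlas. Every diffeomorphism preserving $\alpha(\g)$ is analytic for this atlas.
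\end{enumerate}
\end{setup}

\section{Closed Lie algebras with an open orbit}

In this section we prove Theorem A. Let $M$ be compact and real analytic, with complexification $M_\C$. Assume that $\alpha(\g)\subseteq\X^\omega(M)$ and that $\alpha(\g)$ is transitive at $p$. Recall that $\X^\omega(M)=\varinjlim E_k$, where $E_k$ is the Banach space of fields with a bounded holomorphic extension to the $k$-th member of a fundamental sequence of neighbourhoods of $M$. The inclusions $E_k\to E_{k+1}$ are compact.

We use Bernstein's theorem on separate analyticity (see \cite{Si}) in the following form. Let $f$ be a function on $I\times J$, where $I$ is an open interval and $J$ an open cube. If all $f(\cdot,z)$ extend holomorphically to one neighbourhood of $I$ and all $f(t,\cdot)$ to one neighbourhood of $J$, with a common bound, then $f$ is real analytic.

\begin{lem}\label{bernstein}
There are transports $(u_j,A_j,B_j)$, $1\le j\le n$, such that the $\alpha(u_j(0))(p)$ form a basis and the maps $(t,q)\mapsto\alpha(u_j(t))(q)$ are real analytic near $\{0\}\times M$.
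\end{lem}
\begin{proof}
Choose transports with the first property, and let $(u,A,B)$ be one of them. By Montel's theorem, the closed balls of $E_k$ are closed in $\X(M)$. By Baire's theorem, each $0$-neighbourhood in $\R$ therefore contains an open interval $I$ such that $\alpha(u(I))$ is bounded in some $E_k$. For $q\in M$, the map $t\mapsto\alpha(u(t))(q)$ extends holomorphically to $\Delta_{r/2}$, with a bound independent of $q$. Bernstein's theorem gives analyticity on $I\times M$.

Pick $t_0\in I$ and pass to the transport given by $u(t_0+t)$ and $A(t_0+t)B(t_0)$. If $t_0$ is small enough, the first property is retained.
\end{proof}

\begin{setup}
Fix such transports. For small $r$, the fields $\alpha(u_j(t))$ extend to holomorphic fields $X_j(t)$ on a neighbourhood of $M$, depending holomorphically on $t\in\Delta_r$. We form $a_t$ from their holomorphic flows. After shrinking $r$, the map $(t,q)\mapsto a_t(q)$ is holomorphic on $\Delta_r^n\times U$ for an open neighbourhood $U$ of $M$. Let $Z\subseteq U$ be the zero set of $X_1(0)\wedge\dots\wedge X_n(0)$.

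Let $\beta$ be a continuous linear map from $\g_\C$ to the holomorphic vector fields on a connected open set $D\subseteq U$. We call $\beta$ \emph{admissible} if
\[
\beta([x,y])=-[\beta(x),\beta(y)]\quad\text{and}\quad\beta(u_j(t))=X_j(t)|_D\quad\text{for all }x,y,j,t.
\]
By \ref{atlas}(a) and the identity theorem, $\alpha$ extends to an admissible map near every point of $M\setminus Z$.
\end{setup}

\begin{lem}\label{continuation}
A germ of an admissible map at a point of $U\setminus Z$ can be continued analytically along every path in $U\setminus Z$ starting at that point.
\end{lem}
\begin{proof}
Let $K\subseteq U\setminus Z$ be a compact subset of a chart. For $q\in K$, the map $t\mapsto a_t(q)$ has invertible differential at $0$. By compactness there is $\rho>0$, independent of $q\in K$, such that this map has a holomorphic right inverse $\tau_q$ on the ball of radius $\rho$ about $q$, with values in $\Delta_r^n$ and $\tau_q(q)=0$. We may assume that these balls lie in $U$.

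If $\beta$ is admissible near $q$, the computation in \ref{formula} applies to $\beta$ and the holomorphic flows. It yields
\[
\beta(y)(a_t(q))=T_qa_t\big(\beta(\mathbf B(t)y)(q)\big)
\]
for small $t$ and all $y$. The right hand side is holomorphic on $\Delta_r^n\times\g_\C$. Substituting $t=\tau_q(z)$ extends the germ of $\beta$ to the ball of radius $\rho$. The extension is admissible by the identity theorem. As $\rho$ does not depend on $\beta$, finitely many such steps cover any given path.
\end{proof}

\begin{prop}\label{global}
All $\alpha(y)$, $y\in\g$, extend holomorphically to one neighbourhood of $M$.
\end{prop}
\begin{proof}
Fix any point of $M$ and a complexified analytic chart centred there. In this chart $Z$ is the zero set of a determinant $\delta$. Since $M$ is connected and $p\notin Z$, the germ of $\delta$ at $0$ is not zero. Let $\delta_m$ be its lowest homogeneous term, and choose $v_0\in\R^n$ with $\delta_m(v_0)\ne0$. We have $\delta(\zeta v)=\zeta^m(\delta_m(v)+O(\zeta))$. Hence there are $\eta,R>0$ such that $\zeta v$ lies in the chart and in $U\setminus Z$ whenever $0<|\zeta|<R$ and $v\in W:=\{v\in\C^n\mid|v-v_0|<2\eta\}$.

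Let $Y=\alpha(y)$, with homogeneous expansion $\sum_kP_k$ at $0$. The function
\[
F(\zeta,v)=Y(\zeta v)=\sum_k\zeta^kP_k(v)
\]
is holomorphic on $\Delta_\eps\times W$ for some $\eps<R$ depending on $Y$. Apply Lemma \ref{continuation} at the real point $\eps v_0/2$. It shows that $F$ continues along every path in $(\Delta_R\setminus\{0\})\times W$. The fundamental group of this domain is generated by a loop in $\Delta_\eps\times W$, where $F$ is single valued. So $F$ extends holomorphically to $\Delta_R\times W$.

Cauchy's estimates give $|P_k(v)|\le C(2/R)^k$ for $|v-v_0|\le\eta$. Because
\[
P_k(w)=\frac1{2\pi}\int_0^{2\pi}P_k(v_0+e^{i\theta}w)e^{-ik\theta}\,d\theta,
\]
the same bound holds for $P_k(w)$ when $|w|\le\eta$. Thus the Taylor series of $Y$ converges on the ball of radius $\eta R/2$, which is independent of $y$.

It remains to glue these local extensions. Let $\pi\colon N\to M$ be a tubular neighbourhood of $M$ in $M_\C$ whose fibres are balls. If $N$ is thin enough, there is a finite open cover $(M_i)$ of $M$ such that all $\alpha(y)$ extend to each $\pi^{-1}(M_i)$. Every component of $\pi^{-1}(M_i\cap M_j)$ meets $M$, so the extensions agree on overlaps.
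\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion of (a) is Proposition \ref{global}. It implies $\h\subseteq E_k$ for some $k$. If $\h$ is closed in $\X^\omega(M)$, it is closed in both $E_k$ and $E_{k+1}$. By the open mapping theorem the two norms are equivalent on $\h$. Since $E_k\to E_{k+1}$ is compact, $\h$ is finite dimensional.

Necessity in (b) follows by applying (a) to the action $Y\mapsto-Y$ of $\h$. Sufficiency is Lie's third theorem.
\end{proof}

\begin{setup}[The hypotheses are necessary]\label{examples}
Write $\TT^n=\R^n/2\pi\Z^n$. Each of the following groups is an infinite dimensional real analytic Lie group acting effectively.
\begin{enumerate}
\item Let $V$ be the Fr\'echet space of entire $2\pi$-periodic functions which are real on $\R$. The maps $(x,y)\mapsto(x+s,y+f(x))$ with $s\in\R$, $f\in V$ form a group locally isomorphic to $V\rtimes\R$. It is transitive on $\TT^2$, but its Lie algebra is not closed.
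\item The same formula defines a transitive action of $\Hol(\C,\C)\rtimes\C$ on the non-compact manifold $\C^2$. Its Lie algebra is closed even in $\X(\C^2)$.
\item Let $\lambda$ be irrational and $\partial=\partial_x+\lambda\partial_y$. Let $V$ be the space of real analytic functions on $\TT^2$ whose Fourier coefficients $c_{kl}$ vanish for $|k+\lambda l|>1$. For each of the norms $\sum|c_{kl}|e^{(|k|+|l|)/m}$ defining the steps of $V$ we have $\|\partial\|\le1$. So $(s,f)\mapsto e^{s\partial}f$ is holomorphic on $\C\times V_\C$. The maps
\[
(x,y,z)\mapsto(x+s,\,y+\lambda s,\,z+f(x,y))
\]
of $\TT^3$ therefore form a real analytic Lie group. Its Lie algebra $V\partial_z\oplus\R\partial$ is closed, and its orbits are dense and of codimension one.
\end{enumerate}
\end{setup}

\section{Primitive actions of real analytic Lie groups}\label{sec:prim}

We now prove Theorems B and C. The manifold $M$ need no longer be compact. The first lemma adapts two ideas from the theory of semi-complete vector fields: the multivaluedness of the solutions of $\dot w=w^3$, and the passage to the leading homogeneous term \cite{Re,GR}.

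\begin{lem}\label{cubic}
Let $\h=\alpha(\g)$ be transitive at $p$, and fix a chart as in Proposition \ref{uniform}. Let $X$ be a complete vector field whose flow preserves $\h$. Suppose that $X$ is analytic near $p$ in this chart and that $X(z)=P(z)+O(|z|^4)$, with $P$ homogeneous of degree three. Then $P(v)\ne v$ for all $v\in\C^n\setminus\{0\}$.
\end{lem}
\begin{proof}
Shrink $D$ so that $X$, like all $Y\in\h$, is holomorphic on $D$. For $s\in\R$ put $Y_s=(\Fl^X_s)^*Y\in\h$. Let $\phi_t$ be the holomorphic flow of $X$ in $D$, taken along the straight segment from $0$ to $t$.\medskip

\textbf{Step 1: Loops in complex time.} Let $z_0\in D$ and $\ell>0$. Suppose that the solution $z(t)$ of $\dot z=X(z)$, $z(0)=z_0$, continues inside $D$ along the polygon with successive vertices $0,\ i\ell,\ \ell+i\ell,\ \ell,\ 0$. Then so does the solution of $\dot J=dX(z(t))J$, $J(0)=I$. Let $z_1$ and $J_1$ be the final values. We claim that
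\begin{equation}\label{eq:loop}
X(z_1)=J_1X(z_0),\qquad Y(z_1)=J_1Y(z_0)\quad\text{for all }Y\in\h.
\end{equation}
The first identity holds because $X(z(t))$ solves the variational equation.

For the second, consider $F_Y(t)=(\phi_t^*Y)(z_0)$, which equals $J(t)^{-1}Y(z(t))$ near $0$. All $F_Y$ are holomorphic on one thin open rectangle $\Omega$ containing $[0,i\ell]$. Choose a polydisc $D'\Subset D$ centred at $0$ and containing $z_0$. For small real $s$ we have $\phi_s(D')\subseteq D$. Then $\phi_s^*Y=Y_s$ holds on $D'\cap\R^n$, and hence on $D'$. Therefore
\[
F_Y(s+t)=F_{Y_s}(t)
\]
for $s\in\R$ and $t\in\C$ in $0$-neighbourhoods independent of $Y$. Apply this to every $Y_s$ in place of $Y$. If $\Omega$ is thin enough, it follows that the functions $t\mapsto F_{Y_s}(t-s)$ on $s+\Omega$, $s\in\R$, agree on overlaps. Thus $F_Y$ extends to a single valued function on the strip $\R+\Omega$, which contains the polygon. Continuing $J(t)^{-1}Y(z(t))$ along the polygon now gives the claim.\medskip

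\textbf{Step 2: Rescaling.} Suppose $P(v)=v\ne0$. The function $w(t)=(1+i-2t)^{-1/2}$ solves $\dot w=w^3$ and changes sign along the polygon with $\ell=1$. So $w(t)v$ solves $\dot\zeta=P(\zeta)$ and changes sign as well. The fields $\eps^{-3}X(\eps\zeta)$ converge to $P$ locally uniformly as $\eps\to0$. By continuous dependence on parameters, Step 1 applies for small $\eps>0$ with
\[
\ell=\eps^{-2},\qquad z_0=\eps w(0)v,\qquad z_1=-z_0+o(\eps).
\]
Apply \eqref{eq:loop} to elements of $\h$ forming a frame at $p$. Since $z_0,z_1\to0$, we get $J_1\to I$. Dividing $X(z_1)=J_1X(z_0)$ by $\eps^3$ and passing to the limit gives $-w(0)^3v=w(0)^3v$, a contradiction.
\end{proof}

We next look for such cubic terms in an infinite dimensional Lie algebra. The use of the characteristic variety and of its involutivity goes back to the work of Guillemin, Quillen and Sternberg on primitive Lie algebras (see \cite{Gu}). We do not need the classification of these algebras.

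\begin{setup}[Characteristic pairs]
Let $M$ be real analytic and let $\n$ be an infinite dimensional transitive Lie algebra of analytic vector fields. For $p\in M$ put $V=(T_pM)_\C$. Let $g_k(p)$ be the space of Taylor terms of degree $k$ of those $Y\in\n$ which vanish to order at least $k$ at $p$. Its elements are homogeneous polynomial maps $T_pM\to T_pM$.

Call $(\xi,v)\in V^*\times(V\setminus\{0\})$ a \emph{characteristic pair} if $\xi(\cdot)^kv\in g_k(p)_\C$ for all $k$. Let $C_p\subseteq V^*$ be the set of all $\xi$ occurring in such pairs, and define
\[
\cF_p=\{u\in T_pM\mid\xi(u)=0\text{ for all }\xi\in C_p\}.
\]
As $C_p$ is stable under conjugation, $(\cF_p)_\C$ is the annihilator of $C_p$ in $V$.
\end{setup}

\begin{lem}\label{foliation}
$\cF$ is an involutive analytic subbundle of $TM$ of rank less than $n$. It is invariant under the local flows of $\n$ and under all diffeomorphisms preserving $\n$.
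\end{lem}
\begin{proof}
\textbf{Step 1: Invariance.} Invariance under diffeomorphisms preserving $\n$ is clear. Let $J^k_p\n$ be the space of $k$-jets at $p$ of elements of $\n$. For $X,Y\in\n$, the curve $t\mapsto j^k_p((\Fl^X_t)^*Y)$ is analytic. Its derivatives at $0$ are the jets of the $(\ad X)^mY$, so the curve lies in $J^k_p\n$. Hence the flows of $\n$ preserve $J^k\n$, $g_k$ and $\cF$.

Products of $n$ such flows parametrise a neighbourhood of $p$. Thus $J^k\n$, $g_k$ and $\cF$ are analytic vector bundles. The differentials of these products give a local trivialisation of $TM$ in which all $g_k$ and $\cF$ are constant.\medskip

\textbf{Step 2: The rank.} Taking brackets and using transitivity, we see that $\partial_ug_k(p)\subseteq g_{k-1}(p)$ for $u\in T_pM$. If one $g_k(p)$ were zero, all later ones would be zero. By analyticity $\n$ would then be finite dimensional. Hence
\[
N=\bigoplus_k\big(g_k(p)_\C\big)^*
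\]
is infinite dimensional. Let $u\in V$ act on $N$ by the transpose of $\partial_u$. Then $N$ is a quotient of the free module $S(V)\otimes V^*$ over the ring $S(V)$ of polynomials on $V^*$.

A point $\xi\in V^*$ lies in the support of $N$ if and only if the dual space $\prod_kg_k(p)_\C$ contains a formal series $Y\neq0$ with $\partial_uY=\xi(u)Y$ for all $u$. These equations mean that $Y=e^\xi v$. So the support is $C_p$. A finitely generated module supported at $0$ is finite dimensional. Thus $C_p\ne\{0\}$ and $\cF_p\ne T_pM$. Moreover, by the Nullstellensatz, $(\cF_p)_\C$ consists of the $u\in V$ which act nilpotently on $N$.\medskip

\textbf{Step 3: Involutivity.} We use Gabber's theorem \cite{Ga}. Let $\mathcal D$ be a filtered $\mathbb Q$-algebra with $\gr\mathcal D$ commutative and Noetherian, and let $\mathcal M$ be a finitely generated $\mathcal D$-module with a good filtration. The theorem states that the radical of the annihilator of $\gr\mathcal M$ is closed under the Poisson bracket.

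Let $\mathcal O$ be the ring of germs at $p$ of complex valued analytic functions. Let $\mathcal D$ be the ring of differential operators over $\mathcal O$, filtered by order. Let $\mathcal M$ be the module of germs of analytic linear differential operators from vector fields to functions, modulo those which annihilate $\n$. It is a quotient of $\mathcal D^n$, and the order defines a good filtration.

The $k$-th term of this filtration consists of the germs of sections of $(J^k\n)_\C^*$. Since $g_k$ is the kernel of the surjection $J^k\n\to J^{k-1}\n$, the trivialisation of Step 1 identifies $\gr\mathcal M$ with the module $\mathcal O\otimes N$ over $\gr\mathcal D=\mathcal O\otimes S(V)$.

A germ of a section of $\cF_\C$ is an $\mathcal O$-linear combination of elements of $(\cF_p)_\C$, so its symbol acts nilpotently on $\gr\mathcal M$. Conversely, suppose that a power of the symbol of a vector field $u$ kills the finitely many generators of $N$. Then $u(q)$ is nilpotent on $N$ for all $q$ near $p$, so $u$ is a section of $\cF_\C$. The Poisson bracket of the symbols of two vector fields is the symbol of their Lie bracket. Hence Gabber's theorem shows that $\cF$ is involutive.
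\end{proof}

\begin{lem}\label{cycle}
If $\cF_p=0$, then some $P\in g_3(p)$ has a fixed point in $V\setminus\{0\}$.
\end{lem}
\begin{proof}
Choose characteristic pairs $(\xi_i,v_i)$ such that the $\xi_i$ form a basis of $V^*$. Draw an arrow $i\to j$ if $\xi_j(v_i)\ne0$, allowing $i=j$. Every vertex has an outgoing arrow, so there is a directed cycle. Take a shortest one and index it by $\Z/m\Z$. Any further arrow between its vertices would give a shorter cycle. After rescaling the $\xi_j$, we therefore have on this cycle
\[
\xi_j(v_i)=1\ \text{ if }j=i+1,\qquad\xi_j(v_i)=0\ \text{ otherwise}.
\]
Summing over the cycle, put $w=\sum v_i$ and $P_0=\sum\xi_j(\cdot)^3v_j\in g_3(p)_\C$. Then $\xi_j(w)=1$, so $P_0(w)=w\ne0$. Further, $dP_0(w)=3L$ with $L=\sum\xi_j(\cdot)v_j$. Since $Lv_i=v_{i+1}$, we have $L^{m+1}=L$. Hence $dP_0(w)-I$ is invertible.

By the implicit function theorem, every element of $g_3(p)_\C$ near $P_0$ has a non-zero fixed point. The set of all elements with a non-zero fixed point is constructible by Chevalley's theorem. Having interior points, it contains a non-empty Zariski open set. It therefore meets the real form $g_3(p)$.
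\end{proof}

\begin{prop}\label{key}
Let $\h=\alpha(\g)$ be transitive on the smooth manifold $M$. Let $\n\subseteq\X(M)$ be an infinite dimensional transitive Lie algebra of complete vector fields whose flows preserve $\h$. Then there is a foliation of dimension strictly between $0$ and $n$ which is invariant under these flows and under all diffeomorphisms preserving $\n$.
\end{prop}
\begin{proof}
Give $M$ the analytic structure of \ref{atlas}(b). For $X\in\n$, all the maps $f_s=\Fl^X_s$ are analytic. Then $X$ is analytic, as in \cite{BM}; here is the argument.

Work in a chart. By the theorems of Baire and Montel, there is an open interval of small $s$ on which the $f_s$ extend to a common polydisc with a common bound. Fix $s$ in this interval and put $d_l=2^l(f_{s+2^{-l}}-f_s)$. Then $|d_{l+1}-d_l|$ is $O(2^l)$ on the polydisc and $O(2^{-l})$ on its real points. By the two constants theorem it is $O(2^{-l/2})$ on a smaller polydisc. So $\partial_sf_s=Tf_s\circ X$ is analytic there, and so is $X$.

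Now Lemma \ref{foliation} provides an invariant foliation $\cF$ of dimension less than $n$. If its dimension were zero, Lemma \ref{cycle} would give an element of $\n$ contradicting Lemma \ref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
In both theorems a real analytic Lie group acts smoothly and primitively. Let $\alpha$ be the derived action. The algebra $\h=\alpha(\g)$ is invariant under the group. So the spaces $\h(p)$ form an invariant involutive subbundle, and $\h$ is either zero or transitive.

In Theorem B, the flow of $\alpha(x)$ is the action of the one-parameter group tangent to $x$. It is complete and preserves $\h$. If $\h$ were infinite dimensional, Proposition \ref{key} with $\n=\h$ would contradict primitivity. If the action is effective and $\alpha(x)=0$, the one-parameter group is trivial and $x=0$. In that case $\dim\g=\dim\h<\infty$.

In Theorem C, apply Proposition \ref{key} to the given primitive algebra $\n$. It shows that $\h$ is not transitive, so $\h=0$. For a smooth curve $c$ in $\Gamma$, the derivative of $t\mapsto c(t)p$ is $\alpha(c'(t)c(t)^{-1})(c(t)p)=0$. Hence all smooth curves in $\Gamma$ are constant, and $\Gamma$ is discrete.
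\end{proof}

\begin{rem}\label{classical}
Let $M$ be compact and real analytic. Consider the algebra of all analytic vector fields, or of those preserving an analytic volume form ($n\ge2$), symplectic form or contact structure. All finite jets of sections of an analytic vector bundle are realised by global analytic sections (a consequence of \cite{Gr}). Apply this to vector fields, $(n-2)$-forms, Hamiltonians and contact Hamiltonians, respectively. It follows that these algebras are transitive and infinite dimensional. It also follows that their linear isotropy algebras have no proper non-zero invariant subspace, apart from the contact hyperplane, which is not integrable. So they are primitive, and Theorem C applies to every group containing their flows.
\end{rem}

\begin{cor}\label{orbits}
Let $M$ be compact and real analytic, and let the closed subalgebra $\h\subseteq\X^\omega(M)$ be the Lie algebra of a real analytic local Lie group. Then the restriction of $\h$ to each of its orbits is finite dimensional or not primitive.
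\end{cor}
\begin{proof}
For $X,Y\in\h$ put $Y_s=(\Fl^X_s)^*Y$. For fixed $s$ and small $t$, the series $Y_{s+t}=\sum_mt^m(\ad X)^mY_s/m!$ converges in some $E_k$. Thus $\{s\mid Y_s\in\h\}$ is open and closed, and the flows of $\h$ preserve $\h$. By Nagano's theorem \cite{Na}, an orbit $O$ is a connected immersed submanifold on which $\h$ is transitive. Apply Proposition \ref{key} on $O$ with $\n=\h|_O$.
\end{proof}

This excludes, for example, the closure of the algebra of Hamiltonian vector fields of any non-zero analytic Poisson structure.

\section{A primitive action without an exponential function}

We prove Theorem D by constructing a direct system in which groups alternate with vector spaces. Its limit is then both a group and a vector space.

A map between real locally convex spaces is called \emph{entire} if it extends holomorphically to the whole complexification. An \emph{entire monoid} is a real locally convex space with an entire associative multiplication and a neutral element. For a Silva space $V$, let $\cA(V)$ be the Fr\'echet algebra of entire functions $V\to\R$. The facts about these objects which we need are collected in Appendix \ref{app}.

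\begin{setup}[Isotopies with coefficients]
Let $\cA$ be a separable commutative unital real Fr\'echet algebra, whose topology is defined by submultiplicative seminorms. Let $\widehat\cA$ be the algebra of entire maps $h\colon\R\times\R^2\to\cA$, $(t,z)\mapsto h(t,z)$, which are $2\pi\Z^2$-periodic in $z$. We give it the seminorms
\[
\|h\|_{q,R}=\sup\{q(h(t,z))\mid |t|,|\operatorname{Im}z_1|,|\operatorname{Im}z_2|\le R\},
\]
where $q$ is a continuous submultiplicative seminorm on $\cA_\C$. For $g\in\widehat\cA^2$ define $h(t,z+g)=\sum_\gamma(\partial_z^\gamma h)g^\gamma/\gamma!$. Cauchy's estimates give
\begin{equation}\label{eq:subst}
\|h(t,z+g)\|_{q,R}\le4\|h\|_{q,R+2\rho}\qquad\text{if }\|g\|_{q,R}\le\rho.
\end{equation}
So substitution is entire in $(h,g)$. For fixed $h$ it also makes sense in the Banach spaces associated with $\|\cdot\|_{q,R}$, where it is Lipschitz on bounded sets. The usual rules of substitution hold, as one checks on the functions $t^me^{ik\cdot z}$.

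Consequently $\cE(\cA)=\{f\in\widehat\cA^2\mid f(0,\cdot)=0\}$ is an entire monoid under
\[
f*g=g+f(t,z+g).
\]
Let $\cP(\cA)$ be the group of its invertible elements $f$ with $\det(I+\partial_zf)=1$. The map $f\mapsto(f,f^{-1})$ identifies $\cP(\cA)$ with a closed subset of $\cE(\cA)^2$ and makes it a Polish group. It is connected, since $f^s(t,z):=f(st,z)$ joins $0$ to $f$.

We write $\cE$ and $\cP$ when $\cA=\R$. The group $\cP$ acts on $\TT^2$ by $z\mapsto z+f(1,z)$.

The \emph{shear fields} are $v\cos(k\cdot z)$ and $v\sin(k\cdot z)$, where $k\in\Z^2$, $v\in\R^2$ and $k\cdot v=0$. Choose shear fields $\sigma_1,\sigma_2,\dots$ forming a basis of their span. By Fourier expansion, every divergence free $X\in\widehat\cA^2$ is a convergent sum $\sum_jc_j(t)\sigma_j$. If $c=c(t)$ vanishes at $0$, then $c\sigma_j\in\cP(\cA)$, with inverse $-c\sigma_j$.
\end{setup}

The next proof combines the approximation of flows by shears, due to Anders\'en \cite{An} and Forstneri\v c and Rosay \cite{FR}, with a category argument. For interpolation in automorphism groups on discrete sets, see \cite{FL}.

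\begin{lem}\label{lift}
A continuous surjective homomorphism $\pi\colon\cA\to\cB$ of such algebras induces a surjection $\pi\colon\cP(\cA)\to\cP(\cB)$.
\end{lem}
\begin{proof}
Fix an identity neighbourhood $\mathcal U=\{F\in\cP(\cA)\mid\|F^{\pm1}\|_{q,R}<\eps\}$ with $\eps\le1$. We first show that $\overline{\pi(\mathcal U)}$ is an identity neighbourhood.

For $f\in\cP(\cB)$, the field $X=(\partial_tf)(t,z+f^{-1})$ depends continuously on $f$. It is divergence free by Liouville's formula. The curves $y(s)=f^s$ and $y(s)=f^{1-s}*f^{-1}$, $s\in[0,1]$, start at $0$ and end at $f$ and $f^{-1}$. They solve, respectively,
\begin{equation}\label{eq:odes}
\partial_sy=tX(st,z+y)\qquad\text{and}\qquad\partial_sy=-tX((1-s)t,z+y).
\end{equation}

Taylor and Fourier coefficients identify the divergence free fields over $\cA$ with the completed projective tensor product of $\cA$ and a fixed K\"othe sequence space. Such products preserve surjections of Fr\'echet spaces. So $\pi$ is surjective, and hence open, on divergence free fields. For $f$ near the identity, $X$ therefore has a divergence free lift $\tilde X=\sum_jc_j(t)\sigma_j$ with $4R\|\tilde X\|_{q,R+2}<\eps$. By \eqref{eq:subst}, the equations \eqref{eq:odes} for $\tilde X$, with $y(0)=0$, have solutions on $[0,1]$ of norm less than $\eps$ in the Banach space associated with $\|\cdot\|_{q,R}$.

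Let $\tilde X_N$ be the $N$-th partial sum of $\tilde X$. Define elements of $\cP(\cA)$ by
\begin{align*}
\theta_N(s,h)&=(ht\,c_N(st)\sigma_N)*\dots*(ht\,c_1(st)\sigma_1),\\
F_{N,m}&=\theta_N\big(\tfrac{m-1}m,\tfrac1m\big)*\dots*\theta_N\big(0,\tfrac1m\big).
\end{align*}
For each of our seminorms we have
\[
\theta_N(s,h)^{\pm1}*y=y\pm ht\tilde X_N(st,z+y)+O(h^2),
\]
uniformly for $s\in[0,1]$ and $y$ bounded in that seminorm. Thus $F_{N,m}$ and $F_{N,m}^{-1}$ are the outputs of consistent one-step methods for the equations \eqref{eq:odes} with $\tilde X_N$. The right hand sides of these equations are Lipschitz on bounded sets. As $N\to\infty$ they converge, uniformly on bounded sets, to those for $\tilde X$.

Let first $m\to\infty$ and then $N\to\infty$. By Gronwall's inequality, the outputs converge to the endpoints of the solutions, in every associated Banach space in which these solutions exist on $[0,1]$. Over $\cA$ this gives $F_{N,m}\in\mathcal U$ for large $N$ and $m\ge m(N)$. Over $\cB$ it gives $\pi(F_{N,m})^{\pm1}\to f^{\pm1}$ in each seminorm. Hence $f\in\overline{\pi(\mathcal U)}$, as required.

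By translation, the image of every non-empty open set is somewhere dense. So preimages of dense open sets are dense. By Baire's theorem, $\pi(\cP(\cA))$ is not meagre. As a continuous image of a Polish space it has the Baire property. By Pettis' theorem, a non-meagre subgroup with the Baire property is open (see \cite[9.9, 21.6]{Ke}). Since $\cP(\cB)$ is connected, $\pi$ is onto.
\end{proof}

\begin{lem}\label{extend}
Let $V$ be a Silva space, $f,g\colon V\to\cE$ entire and $\emptyset\ne H\subseteq V$. Suppose that $f(v)\in\cP$ and $g(v)=f(v)^{-1}$ for $v\in H$. Then $f|_H$ extends to a map $\tilde f\colon V\to\cP$ such that $\tilde f$ and its pointwise inverse are entire as maps to $\cE$.
\end{lem}
\begin{proof}
By the exponential law, $\cE(\cA(V))$ is the monoid of entire maps $V\to\cE$ with the pointwise product. Let $I\subseteq\cA(V)$ be the closed ideal of functions vanishing on $H$. The class of $f$ lies in $\cP(\cA(V)/I)$, and its inverse is the class of $g$. Lift it by Lemma \ref{lift}.
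\end{proof}

To obtain embeddings from these extensions we add a second factor. Its construction uses Whitehead's lemma and a form of the Eilenberg swindle.

\begin{lem}\label{swindle}
Let $S$ be an entire monoid on a Silva space. There are a unital topological algebra $\cR$ on a Silva space and entire maps $\iota\colon S\to\cR$ and $W,W'\colon S^2\to\cR$ such that
\begin{enumerate}
\item $\iota$ is a monoid homomorphism with a continuous linear left inverse $\lambda$,
\item $WW'=W'W=1$ everywhere, and $W(a,b)=\iota(a)$ whenever $ab=ba=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The strong dual $\cR_0=\cA(S)'$ is a Silva space by \ref{entire}. It is an associative algebra under the convolution
\[
(\mu\nu)(h)=\mu\big(a\mapsto\nu(h(a\,\cdot))\big).
\]
If $\mu,\nu$ are dominated by the supremum over a compact set $K\subseteq S_\C$, then $\mu\nu$ is dominated by the supremum over $KK$. So the product is continuous on the steps, and hence continuous. The Dirac map $\delta\colon S\to\cR_0$ is a monoid homomorphism. It is entire, being weakly holomorphic and bounded on the balls of the steps. The transpose $\lambda_0\colon\cR_0\to S''=S$ of the inclusion $S'\to\cA(S)$ is a left inverse of $\delta$.

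In $\operatorname{End}(\R^{(\mathbb N)})$ choose orthogonal idempotents $e_1,e_2,e_3$ of infinite rank with sum $1$. For each of the pairs $(e,e')=(e_1+e_2,e_3)$ and $(e_3,e_2)$, choose $x=exe'$ and $y=e'ye$ with $xy=e$ and $yx=e'$. All these elements generate an algebra $L$ of countable dimension. Put $\cR=L\otimes\cR_0$, a countable direct sum of copies of $\cR_0$, and write $\diag(r_1,r_2,r_3)=\sum e_i\otimes r_i$. Set $\iota(a)=\diag(\delta_a,1,1)$. Set $\lambda=\ell\otimes\lambda_0$, where $\ell$ is a linear form on $L$ with $\ell(e_1)=1$ and $\ell(1-e_1)=0$. This proves (a).

For each of the two pairs and $r,r'\in\cR_0$ put
\[
w(r,r')=(1+x\otimes r)(1-y\otimes r')(1+x\otimes r).
\]
As $x^2=y^2=0$, this element has an inverse which is polynomial in $r,r'$. For invertible $r$, multiplying out gives
\[
w(r,r^{-1})\,w(-1,-1)=e\otimes r+e'\otimes r^{-1}+(1-e-e')\otimes1.
\]
Let $W(a,b)$ be the product of the two elements $w(\delta_a,\delta_b)w(-1,-1)$, and let $W'(a,b)$ be its inverse. If $ab=ba=1$, then
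\[
W(a,b)=\diag(\delta_a,\delta_a,\delta_b)\diag(1,\delta_b,\delta_a)=\iota(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem D]
\textbf{Step 1: A direct system.} We construct entire monoids $S_k$ on Silva spaces, with continuous linear homomorphisms $\pi_k\colon S_k\to\cE$. Given these, put $V_k=S_k^2$ and
\[
H_k=\{(a,b)\in V_k\mid ab=ba=1,\ \pi_k(a)\in\cP\}.
\]
This is a group. Its product $(a,b)(a',b')=(aa',b'b)$ and its inversion $(a,b)\mapsto(b,a)$ are restrictions of entire maps.

Let $S_1\subseteq\cE$ be the monoid given by Lemma \ref{hull} for the curves $s\mapsto st\sigma_j$, $j\ge1$. Suppose that $S_k$ is constructed. Lemma \ref{extend} extends the homomorphism $H_k\to\cP$, $(a,b)\mapsto\pi_k(a)$, to a map $\tilde f\colon V_k\to\cP$. By Lemma \ref{hull}, $\tilde f$ and its pointwise inverse are entire maps into an entire monoid $\cT\subseteq\cE$ on a Silva space. Apply Lemma \ref{swindle} to $S_k$ and put
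\[
S_{k+1}=\cT\times\cR\times(V_k,+),
\]
with $\pi_{k+1}$ the first projection. With $d(v)=v-(\lambda W(v),\lambda W'(v))$, define
\[
j_k\colon V_k\to V_{k+1},\qquad j_k(v)=\Big(\big(\tilde f(v),W(v),d(v)\big),\ \big(\tilde f(v)^{-1},W'(v),-d(v)\big)\Big).
\]
This map is entire and takes all its values in $H_{k+1}$. For $(a,b)\in H_k$ its first entry is $(\pi_k(a),\iota(a),0)$. So $j_k$ restricts to a homomorphism $H_k\to H_{k+1}$ compatible with the homomorphisms to $\cP$. The set
\[
G=\varinjlim(V_k,j_k)=\varinjlim(H_k,j_k)
\]
is therefore a group with a homomorphism $G\to\cP$.\medskip

\textbf{Step 2: A global chart.} The continuous linear map
\[
V_{k+1}\to V_k,\qquad\big((\tau,r,v),(\tau',r',v')\big)\mapsto v+(\lambda r,\lambda r'),
\]
is a left inverse of $j_k$ and has a continuous linear right inverse. Let $N_k$ be its kernel. Then $V_{k+1}\cong V_k\times N_k$, and $j_k$ takes the form $v\mapsto(v,\nu_k(v))$ with $\nu_k$ entire. Put $\Theta_1=\id$ and
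\[
\Theta_{k+1}(v,w)=(\Theta_k(v),\,w-\nu_k(v)).
\]
Each $\Theta_k\colon V_k\to V_1\times N_1\times\dots\times N_{k-1}$ is entire with entire inverse, and $\Theta_{k+1}\circ j_k=(\Theta_k,0)$. So the $\Theta_k$ identify $G$ with the Silva space $V_1\oplus\bigoplus_kN_k$.

On $V_k$, the group operations are the entire maps $(v,v')\mapsto j_k(v)j_k(v')$ and $v\mapsto j_k(v)^{-1}$ into $V_{k+1}$. The map to $\cP\subseteq\cE$ is the entire map $\tilde f$. The holomorphic extensions for different $k$ are compatible by the identity theorem. By \ref{silva}, $G$ is a real analytic Lie group and $G\to\cE$ is entire. In particular, $G$ acts real analytically on $\TT^2$.\medskip

\textbf{Step 3: Primitivity.} The one-parameter group $s\mapsto(st\sigma_j,-st\sigma_j)\in H_1$ acts as the flow of $\sigma_j$. Hence the image of the derived action contains all shear fields and is infinite dimensional. The image of $G$ contains all translations. It also contains the maps $(z_1+\sin z_2,z_2)$ and $(z_1,z_2+\sin z_1)$. These fix $0$, and their differentials at $0$ have no common invariant line. So the action is primitive.
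\end{proof}

\appendix
\section{Silva spaces and entire mappings}\label{app}

\begin{setup}[Silva spaces]\label{silva}
A Silva space is the locally convex inductive limit of an increasing sequence of Banach spaces, its \emph{steps}, with compact inclusions. We use the following standard facts \cite{Fl}.

Silva spaces are complete and reflexive, and they are the strong duals of Fr\'echet--Schwartz spaces. Finite products and countable direct sums of Silva spaces are Silva spaces. A closed subspace is the Silva space defined by its intersections with the steps. Every bounded set is relatively compact in some step. Finally, the topology is also the inductive limit topology in the category of topological spaces. Consequently a map on a complex Silva space is holomorphic if its restrictions to the steps are holomorphic (cf.\ \cite{Gl07}).
\end{setup}

\begin{setup}[Entire functions]\label{entire}
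For a real Silva space $V$, we give $\cA(V)$ the topology of uniform convergence on compact subsets of $V_\C$. The space $V_\C$ has a fundamental sequence of compact sets which determines its topology. Hence $\cA(V)$ is a Fr\'echet algebra with submultiplicative seminorms. For the same reason the exponential law holds: entire functions on $V_1\times V_2$ correspond to entire maps $V_1\to\cA(V_2)$.

Every compact set $K\subseteq V_\C$ is a compact subset of an open ball in some step, and this ball is relatively compact in $V_\C$. By Cauchy's estimates, the holomorphic functions bounded by $1$ on the ball are equicontinuous on $K$. By the Arzel\`a--Ascoli theorem, $\cA(V)$ is a Schwartz space. In particular it is separable, and its strong dual is a Silva space.
\end{setup}

\begin{lem}\label{hull}
Let $(\cE,*)$ be an entire monoid on a Fr\'echet space, with neutral element $0$. Let countably many entire maps from Silva spaces to $\cE$ be given. Then there is a submonoid $\cT$ which is a continuously included Silva space, such that its product and the given maps are entire as maps to $\cT$.
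\end{lem}
\begin{proof}
Enumerate as $L_1,L_2,\dots$ the images, under the given maps, of the balls of integer radius in the complexified steps. They are relatively compact in $\cE_\C$. By a standard consequence of the Banach--Dieudonn\'e theorem, each compact subset of a Fr\'echet space is compact in the Banach space spanned by a larger absolutely convex compact set. We can thus choose absolutely convex compact sets $K_j\subseteq\cE_\C$, stable under conjugation, such that
\[
K_j\cup L_j\cup\big((jK_j)*(jK_j)\big)\subseteq K_{j+1}
\]
and $K_j$ is compact in the Banach space spanned by $K_{j+1}$.

Let $\cT_\C$ be the inductive limit of these Banach spaces. Consider a holomorphic map from an open subset of a Banach space to $\cE_\C$ with values in $K_j$. By Cauchy's estimates it is holomorphic into the Banach space spanned by $K_j$. The assertion now follows from \ref{silva}.
\end{proof}

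\end{document}
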